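\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=*}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\snc}{\mathrm{snc}}
\newcommand{\vol}{\mathrm{vol}^{\Omega}_{\mathrm{new}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
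\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Lagrangian torus fibrations: a short proof]{Lagrangian torus fibrations for maximal Calabi--Yau degenerations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez de Bobadilla and Pe{\l}ka showed that the fibers of a maximal Calabi--Yau degeneration carry K\"ahler metrics and Lagrangian torus fibrations which behave asymptotically as Kontsevich and Soibelman predicted. Their proof extends the family to radius zero by means of the A'Campo space. We give a short proof which works directly on the smooth fibers. The K\"ahler potential is a sum of squares of logarithms. The common level sets of these logarithms are Lagrangian up to an exponentially small exact error, and one application of Moser's argument removes the error. The auxiliary parameter and the tameness hypothesis of the original statement are not needed.
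\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

According to Strominger, Yau and Zaslow \cite{SYZ}, a Calabi--Yau manifold near a large complex structure limit should be fibered by special Lagrangian tori, and its mirror should arise by dualizing them. Kontsevich and Soibelman \cite[Conjectures 1, 2]{KS} made this precise for maximal degenerations. An asymptotic version of their conjectures, with the Ricci-flat metric replaced by another K\"ahler metric in the same class, is due to Fern\'andez de Bobadilla and Pe{\l}ka \cite[Theorems 1.1, 1.2]{FP}. This article gives a short proof of that result. We begin with the definitions needed to state it.
\smallskip

Let $f^\circ\colon X^\circ\to\D^*$ be the restriction to a small punctured disc of a smooth projective family over an algebraic curve. Assume that its fibers $X_z$ are connected, of dimension $n\geq1$, and have trivial canonical bundle. We call $f^\circ$ a \emph{maximal Calabi--Yau degeneration} if the monodromy on $H^n(X_z,\Q)$ has a Jordan block of size $n+1$. A \emph{model} is a flat projective extension $f\colon X\to\D$. It is \emph{snc} if $X$ is smooth and $D=f^{-1}(0)$ has simple normal crossings, and \emph{semistable} if in addition $D$ is reduced.

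The dual complex of $D$ contains the \emph{essential skeleton} $\Delta$, an $n$-dimensional complex of standard simplices. We give it the euclidean length metric. Let $\Delta^{\gen}$ be the union of its open $n$-dimensional faces, and let $\Delta^{\geq2}$ be the union of its faces of codimension at least two. The \emph{expanded skeleton} $E$ of \cite{FP} consists of the $n$-dimensional faces, with a prism $F\times[0,1]$ inserted in place of each $(n-1)$-dimensional face $F$. Its interior is homeomorphic to $\Delta\setminus\Delta^{\geq2}$. See Section~\ref{sec:prelim} for details.

For the Ricci-flat metrics, the expectations are roughly the following.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item \emph{Collapse.} Rescaled to a fixed diameter, the fibers $X_z$ converge as $z\to0$ to an $n$-dimensional space which, outside codimension two, is an affine manifold with a Monge--Amp\`ere metric.
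\item \emph{Fibration.} Over this manifold, the collapse is realized by a special Lagrangian torus fibration.
\end{enumerate}

Nicaise, Xu and Yu \cite{NXY} constructed a non-archimedean torus fibration over $\Delta\setminus\Delta^{\geq2}$. On the symplectic side, Ruan obtained Lagrangian fibrations of toric hypersurfaces by deforming a fibration of the central fiber, see \cite{Ruan} and the references there. Evans and Mauri \cite{EM} built Lagrangian fibrations near the one-dimensional strata of certain snc divisors. Recently, the works of Li \cite{Li} and Blum--Liu \cite{BL} gave special Lagrangian fibrations for the Ricci-flat metrics of polarized maximal degenerations, on sets of almost full measure. That statement prescribes neither the base nor the Gromov--Hausdorff limit, and we do not use it. We know of no proof of the results of \cite{FP} other than the original one. We prove them in the following form.

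\begin{theo}\label{theo:main}
Let $f^\circ$ be a maximal Calabi--Yau degeneration which has a semistable model. Then it has an snc model $f\colon X\to\D_\delta$ with the following property. For every K\"ahler form $\omega_X$ on $X$ there is a smooth function $\phi\colon X^\circ\to\R$ such that $\omega=\omega_X+dd^c\phi$ satisfies the conditions below.
\begin{enumerate}
\item \emph{K\"ahler potential.} The form $\omega$ is K\"ahler on $X_z$ for all $z\in\D_\delta^*$.
\item \emph{Lagrangian fibration.} There are codimension zero submanifolds $X_z^{\sm}\subseteq X_z$ with boundary and corners, and $\omega$-Lagrangian torus fibrations $\Lambda_z\colon X_z^{\sm}\to E$, depending smoothly on $z\in\D_\delta^*$.
\item \emph{Gromov--Hausdorff limit.} Rescale the metric of $\omega|_{X_z}$ to a fixed diameter. As $z\to0$, the pairs $(X_z,X_z\setminus X_z^{\sm})$ converge to $(\Delta,\Delta^{\geq2})$ with a positive multiple of the euclidean metric.
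\end{enumerate}
\end{theo}

Let $\Omega$ be a holomorphic section of $K_{X/\D}$ which has no zeros on $X^\circ$ and does not vanish on all of $D$. Put
\[
t=\frac{-1}{\log|f|},\qquad \vol=t^n\left(\tfrac{\imath}{2}\right)^n(-1)^{n(n-1)/2}\,\Omega\wedge\bar\Omega,\qquad X_z^{\gen}=\Lambda_z^{-1}(\Delta^{\gen}).
\]

\begin{theo}\label{theo:generic}
The form and the fibrations in Theorem~\ref{theo:main} can be chosen so that, in addition, the following hold. All limits are taken as $z\to0$.
\begin{enumerate}
\item \emph{Volume filling.} The $\vol$-volumes of $X_z^{\gen}$ and of $X_z$ have the same finite, positive limit.
\item \emph{Asymptotic Ricci-flatness.} The ratio of $\omega^n/n!$ to $\vol$ converges to a positive constant, uniformly on $X_z^{\gen}$.
\item \emph{Asymptotic specialty.} There is $\varpi\in\mathbb S^1$ such that $\Im(\varpi\Omega)|_L/\Re(\varpi\Omega)|_L\to0$, uniformly on all fibers $L\subseteq X_z^{\gen}$ of $\Lambda_z$. For small $z$, each such $L$ minimizes volume in its class in $H_n(X_z^{\gen},\R)$.
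\item \emph{Maslov class.} The Maslov class of every fiber of $\Lambda_z$ is zero.
\end{enumerate}
\end{theo}

In \cite{FP}, the potential and the fibration depend on a further parameter $q$. Limits are taken along paths on which $z,q\to0$, and for asymptotic specialty the path has to be \emph{tame}. Those statements follow from the ones above by taking $\phi_q=\phi$, and the same fibration, for all $q$. We do not treat the variant in \cite[\S6.5]{FP}, which concerns the particular forms built there on degenerations that need not be Calabi--Yau.
\smallskip

The proof in \cite{FP} adds fibers of radius zero to $X^\circ$ and, building on \cite{FP2}, puts a smooth structure on the resulting A'Campo space. It then constructs forms which stay nondegenerate on the new fibers, finds Lagrangian tori there, and studies their parallel transport to positive radius. None of this is needed below. We use the same model as \cite{FP}, which comes from the Minimal Model Program, and then argue in three steps.

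\emph{The form} (Section~\ref{sec:form}). We write $-\log|f|=\sum_i\ell_i$, with one summand for each vertex of $\Delta$. The potential is $\frac{\epsilon t}{2}\sum_i\ell_i^2$, plus a term which cancels $\omega_X$ near the zero-dimensional strata. The quadratic term is a variant of the potential $\phi^\flat$ of \cite[\S4.2]{FP}. Convex functions of logarithmic coordinates were used earlier, for a related purpose, by Li and Tosatti \cite[\S3]{LT}.

\emph{The fibration} (Section~\ref{sec:fibration}). Near a one-dimensional stratum $C$, consider a level set $L\subseteq X_z$ of all the $\ell_i$ which lies over a circle in $C$. The singular part of $\omega$ vanishes on $L$. What remains is a combination, with constant coefficients, of closed forms which are smooth on $X$. By the homotopy formula, these forms are pulled back from $C$ up to exact terms, and a $2$-form pulled back from $C$ vanishes on $L$. In the region we use, the exact terms are smaller than any power of $t$, while $\omega$ is bounded below by a multiple of $t$. So Moser's argument \cite{Moser} removes them. This step replaces the A'Campo space.

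\emph{The limit} (Sections~\ref{sec:GH} and~\ref{sec:generic}). The map $(t\ell_i)_i$ yields the Gromov--Hausdorff approximation. On the generic region the metric is flat and Moser's flow is the identity, so Theorem~\ref{theo:generic} reduces to a computation in polar coordinates, as in \cite{BJ}. Section~\ref{sec:choices} comments on the choices made.

\section{Preliminaries on models and skeleta}\label{sec:prelim}

We write $\imath=\sqrt{-1}$ and $d^c=\imath(\bar\partial-\partial)$, so that $d^c\log|z|=d\arg z$. The opposite convention, used in \cite{FP}, only changes the sign of $\phi$.

\subsection{The minimal model and its resolution}

Let $\bar X$ be a normal model with reduced central fiber $\bar D=\sum_{i\in\cS}\bar D_i$. Let $X^{\snc}\subseteq\bar X$ be the open set where $\bar X$ is smooth and $\bar D$ is snc. A \emph{stratum} is a connected component $Y$ of $\bar D_I=\bigcap_{i\in I}\bar D_i$ for some nonempty $I\subseteq\cS$, and we put $I_Y=I$. The \emph{dual complex} has one face $\Delta_Y$ for each stratum. It is a copy of the standard simplex in $\R^{I_Y}\subseteq\R^{\cS}$, and $\Delta_Y$ is a face of $\Delta_{Y'}$ when $Y'\subseteq Y$. The \emph{euclidean metric} $d_\Delta(b,b')$ is the infimum of the lengths of chains of segments from $b$ to $b'$, each segment lying in one face.

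We quote the following facts from birational geometry.

\begin{theo}\label{theo:MMP}
Let $f^\circ$ be as in Theorem~\ref{theo:main}. Over some disc $\D_\delta$, $\delta<1$, it has a normal model $\bar X$ with reduced central fiber $\bar D$ such that the following hold.
\begin{enumerate}
\item\label{it:dlt} We have $K_{\bar X}\sim0$, each $\bar D_i$ is $\Q$-Cartier, and $(\bar X,\bar D)$ is dlt. In particular, divisors with center contained in $\bar X\setminus X^{\snc}$ have positive log discrepancy \textup{\cite[Theorem 1.1]{Fujino}, \cite[Theorem 2.3.6]{NX}}.
\item\label{it:strata} Each stratum $Y$ is irreducible, has codimension $\#I_Y$, and meets $X^{\snc}$ \textup{\cite[Theorem 4.16]{Kollar}, \cite[\S2]{dFKX}}.
\item\label{it:curves} The strata of dimension at most one are contained in $X^{\snc}$ \textup{\cite[Theorem 4.5]{NXY}}.
\item\label{it:pseudo} The dual complex of $\bar D$ is the essential skeleton $\Delta$. Every face lies in an $n$-dimensional one, and any two $n$-dimensional faces are joined by a chain of such faces in which neighbors share an $(n-1)$-dimensional face \textup{\cite[Theorems 3.3.3, 4.1.10, 4.2.4]{NX}}.
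\end{enumerate}
\end{theo}

From now on, $p$ and $p'$ denote strata of dimension zero. A \emph{curve} $C$ means a stratum of dimension one, and $\Gamma$ is the union of all curves.

Let $\pi\colon X\to\bar X$ be a projective log resolution which is an isomorphism over $X^{\snc}$ \cite[Theorem 10.45]{Kollar}. This $X$ is the model in Theorem~\ref{theo:main}. We regard $X^{\snc}$, and hence $\Gamma$, as a subset of $X$. Write $D=\sum_km_kD_k$, where $D_i$ for $i\in\cS$ is the strict transform of $\bar D_i$. Then
\[
\pi^*\bar D_i=\sum_km_{ik}D_k,\qquad m_{ik}\in\Q_{\geq0},\qquad\sum_{i\in\cS}m_{ik}=m_k.
\]
An \emph{adapted chart} is a coordinate polydisc $U\subseteq X$ of radius less than one, centered at a point of $D$, whose coordinates extend past $\bar U$ and satisfy $f=\prod_{k\in T}z_k^{m_k}$. Here $T$ indexes the components through the center, and $z_k$ is an equation of $D_k$ for $k\in T$.

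Pull back a generator of $K_{\bar X}$ to $X$ and divide it by $f$. The resulting form $\Theta$ has order $\nu_k-1$ along $D_k$, where $\nu_k$ is the log discrepancy. By Theorem~\ref{theo:MMP}\ref{it:dlt},
\begin{equation}\label{eq:nu}
\nu_k=0\ \text{ for }k\in\cS,\qquad\nu_k\geq1\ \text{ for }k\notin\cS.
\end{equation}
If $\Omega$ is as in the introduction, then $d\log f\wedge\Omega$ is $\Theta$ times a holomorphic function on $\bar X$. This function comes from $\D_\delta$, and it has no zeros by the assumptions on $\Omega$. So we may assume that $\Theta=d\log f\wedge\Omega$.

For each $p$, fix an adapted chart $U_p$ centered at $p$, with coordinates $(z_i)_{i\in I_p}$. In this chart $\Theta=c_p\bigwedge_{i\in I_p}d\log z_i$, where $c_p$ is a holomorphic unit. The next lemma is known, cf.\ \cite[Proposition 2.1]{FP} and the proof of \cite[Theorem 7.1]{BJ}.

\begin{lema}\label{lem:residue}
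Every curve $C$ is isomorphic to $\mathbb P^1$ and contains exactly two zero-dimensional strata, which we call its \emph{ends}. There is $c_0\in\C^*$ such that $c_p(p)=\pm c_0$ for all $p$.
\end{lema}
\begin{proof}
By Theorem~\ref{theo:MMP}\ref{it:curves}, the residue of $\Theta$ along $C$ is a $1$-form without zeros. Its poles are the strata $p\in C$; they are simple, with residues $\pm c_p(p)$. There is at least one pole by Theorem~\ref{theo:MMP}\ref{it:pseudo}. So $\deg K_C<0$, hence $C\cong\mathbb P^1$ and there are exactly two poles $p,p'$. The residue theorem gives $c_p(p)=\pm c_{p'}(p')$, and the chains in Theorem~\ref{theo:MMP}\ref{it:pseudo} give the last claim.
\end{proof}

\subsection{The expanded skeleton}

Take the disjoint union of the simplices $\Delta_p$ and the prisms $\Delta_C\times[0,1]$. For each curve $C$ with ends $p,p'$, glue $\Delta_C\times\{0\}$ to the facet $\Delta_C$ of $\Delta_p$, and glue $\Delta_C\times\{1\}$ to the facet $\Delta_C$ of $\Delta_{p'}$. The result is $E$.

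Its smooth structure is given by the charts $\Delta_C\times(0,1)$ and by one chart around each $\Delta_p$. The latter takes values in the affine span of $\Delta_p$ and is the identity on $\Delta_p$. On an adjacent prism, with $s\in[0,\frac12)$ measured from the end glued to $\Delta_p$, it is
\begin{equation}\label{eq:chartE}
(b,s)\longmapsto\big((1+s)\,b,\,-s\big)\in\R^{I_C}\times\R=\R^{I_p}.
\end{equation}
Thus $E$ is modeled on the set of points with at most one negative barycentric coordinate. The corners of this set are re-entrant. The same corners occur in the construction of \cite[\S5.2]{FP}, and the term \emph{manifold with boundary and corners} is meant to allow them.

\section{A fiberwise K\"ahler form}\label{sec:form}

Fix a K\"ahler form $\omega_X$, with associated metric $g_X$. Until the proof of Theorem~\ref{theo:main} in Section~\ref{sec:summary}, all estimates and all statements about $X_z$ are for $|z|$ small enough. Constants, including those implied by $O(\cdot)$, do not depend on $z$.

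\subsection{Logarithmic distance functions}

Let $C$ be a curve with ends $p,p'$. Let $u$ and $u'$ be the coordinates of $U_p$ and $U_{p'}$ whose indices are not in $I_C$. Choose a thin smooth tubular neighborhood $r\colon W_C\to C$ which near $p$ and $p'$ is the coordinate projection onto $C$. For instance, use the normal exponential map of a metric which is euclidean in the fixed coordinates near $p$ and $p'$. Since $C$ is a sphere, there is a proper submersion
\[
\rho\colon C\setminus\{p,p'\}\to\R,\qquad\rho=\log|u|\ \text{ near }p,\qquad\rho=-\log|u'|\ \text{ near }p',
\]
and its fibers are circles. We also write $\rho$ for the function $\rho\circ r$ on $W_C\cap X^\circ$.

\begin{lema}\label{lem:ell}
There are smooth functions $\ell_i\colon X^\circ\to\R$, $i\in\cS$, with the following properties.
\begin{enumerate}
\item\label{it:sum} $\sum_i\ell_i=-\log|f|$.
\item\label{it:poles} For each adapted chart $U$, the function $\ell_i+\sum_{k\in T}m_{ik}\log|z_k|$ extends smoothly to $\bar U$.
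\item\label{it:p} Near each $p$, we have $\ell_i=-\log|z_i|$ for $i\in I_p$ and $\ell_i=0$ for $i\notin I_p$.
\item\label{it:C} Near each curve $C$, we have $\ell_j=\kappa_j(\rho)$ for $j\notin I_C$, where $\kappa_j\colon\R\to\R$ is smooth, and linear near $\pm\infty$.
\end{enumerate}
\end{lema}
\begin{proof}
Cover $X$ by $X^\circ$ and finitely many adapted charts, including the $U_p$. On an adapted chart take the functions $-\sum_{k\in T}m_{ik}\log|z_k|$, and on $X^\circ$ take $-\log|f|/\#\cS$. Patch them by a partition of unity which near each $p$ involves only $U_p$. This gives \ref{it:sum}--\ref{it:p}.

Fix $C$ and $j\notin I_C$. Near each end of $C$, the function $\ell_j$ is $0$ or $\pm\rho$. So we can choose $\kappa_j$ such that $\ell_j-\kappa_j(\rho)$ is smooth near $C$ and vanishes near both ends. Other curves meet $C$ only at its ends. Hence this difference agrees near $C$ with a smooth function on $X$ which vanishes near all other curves. Subtract that function from $\ell_j$ and add it to $\ell_i$ for one $i\in I_C$. Doing so for all $C$ and $j$ gives \ref{it:C} and preserves \ref{it:sum}--\ref{it:p}.
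\end{proof}

Shrink $U_p$ and $W_C$ so that \ref{it:p} and \ref{it:C} hold on them, and so that $\bar W_C$ meets $\pi^{-1}(\bar D_{I_C})$ only in $C$. Put
\[
w_i=t\ell_i,\qquad w=(w_i)_{i\in\cS},\qquad\eta_i=dd^c\ell_i.
\]
By \ref{it:poles} and \ref{it:p}, each $\eta_i$ extends to a smooth closed $(1,1)$-form on $X$ which vanishes on every $U_p$. The $\ell_i$ are bounded below and $\sum_iw_i=1$, so $w$ lies within $O(t)$ of the standard simplex in $\R^{\cS}$. Finally, $\ell_i$ is bounded outside any neighborhood of $\pi^{-1}(\bar D_i)$. By compactness, for each nonempty $I\subseteq\cS$,
\begin{equation}\label{eq:near}
\text{any neighborhood of }\pi^{-1}(\bar D_I)\text{ contains }\{\ell_i\geq R\text{ for all }i\in I\}\text{ for }R\gg0.
\end{equation}

\subsection{The quadratic potential}

We first cancel $\omega_X$ near each $p$. Write $\omega_X=dd^c\varphi$ near $p$. After subtracting a pluriharmonic polynomial, $\varphi$ is a positive definite hermitian form up to terms of order three. So $\varphi(p)=0$, and $\varphi$ has a positive minimum $c$ on the boundary of a small ball $B_p\subseteq U_p$. Let $\chi$ be a smooth, convex, nondecreasing function which is constant on $(-\infty,c/4]$ and is the identity on $[3c/4,\infty)$. Put $\psi=\chi(\varphi)-\varphi$ on each $B_p$ and $\psi=0$ elsewhere. Then $\psi$ is smooth, and
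\[
\omega'=\omega_X+dd^c\psi
\]
is semipositive, vanishes near each $p$, and equals $\omega_X$ outside the balls $B_p$.

For $\epsilon>0$ define
\[
\phi=\psi+\frac{\epsilon t}{2}\sum_{i\in\cS}\ell_i^2,\qquad\omega=\omega_X+dd^c\phi.
\]
Since $t$ is constant on $X_z$, on this fiber we have
\begin{equation}\label{eq:omega}
\omega=\Big(\omega'+\epsilon\sum_iw_i\eta_i\Big)+\epsilon t\sum_id\ell_i\wedge d^c\ell_i.
\end{equation}
Put $g=\omega(\cdot,J\cdot)$, $H=\sum_i\big((d\ell_i)^2+(d^c\ell_i)^2\big)$ and $G=g_X+H$. Thus $G$ is a hermitian metric on $X^\circ$.

\begin{prop}\label{prop:Kahler}
If $\epsilon$ is small enough, there is a constant $K>0$ such that on $X_z$
\[
\epsilon tH\leq g\leq\epsilon tH+Kg_X\qquad\text{and}\qquad g\geq K^{-1}t\,G.
\]
In particular, $\omega|_{X_z}$ is K\"ahler.
\end{prop}
\begin{proof}
The last term of \eqref{eq:omega} contributes $\epsilon tH$ to $g$. The term in brackets is bounded with respect to $g_X$, because $w$ is bounded. Outside the balls $B_p$, it is at least $\frac12\omega_X$ for small $\epsilon$. On $B_p$ it equals $\omega'\geq0$, and there $H=\sum_{i\in I_p}|dz_i/z_i|^2$ dominates a positive multiple of $g_X$.
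\end{proof}

We fix such an $\epsilon$ for the rest of the article.

\section{The Lagrangian fibration}\label{sec:fibration}

Put $a=t^{-1/2}$, so that $\sum_i\ell_i=a^2$. For $R>0$, let
\[
M_z(R)=\{x\in X_z:\ \ell_i(x)\geq R\text{ for at least $n$ indices }i\}.
\]
By \eqref{eq:near}, each point of $M_z(a/2)$ is close to a curve $C$ such that $\ell_i\geq a/2$ at that point for all $i\in I_C$. The distance to $C$ tends to zero uniformly as $z\to0$.

\subsection{A fibration by level sets}

Near the ends of $C$, the function $|\rho|$ is one of the $\ell_j$ with $j\notin I_C$. Hence $M_z(a)$ is the union of the sets
\begin{align*}
M_p&=X_z\cap U_p\cap\{\ell_i\geq a\text{ for }i\in I_p\},\\
M_C&=X_z\cap W_C\cap\{\ell_i\geq a\text{ for }i\in I_C\}\cap\{|\rho|\leq a\}.
\end{align*}
If $C$ has ends $p,p'$, then $M_C$ meets $M_p$ along $\rho=-a$ and meets $M_{p'}$ along $\rho=a$. Two different sets $M_C$ meet only inside the sets $M_p$.

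Put $A=a^2-(n+1)a$. Choose increasing diffeomorphisms $\sigma_t\colon[-a,a]\to[0,1]$, smooth in $t$, with slope $1/A$ on $\{|\rho|\geq a/2\}$. Define $\Lambda_z^0\colon M_z(a)\to E$ by
\begin{alignat*}{2}
\Lambda_z^0&=\Big(\frac{\ell_i-a}{A}\Big)_{i\in I_p}\in\Delta_p&\qquad&\text{on }M_p,\\
\Lambda_z^0&=(b,\sigma_t(\rho))\in\Delta_C\times[0,1],\quad b_i=\frac{\ell_i-a}{\sum_{j\in I_C}(\ell_j-a)},&&\text{on }M_C.
\end{alignat*}
By Lemma~\ref{lem:ell}\ref{it:sum},\ref{it:C}, the last denominator is
\begin{equation}\label{eq:denominator}
\sum_{j\in I_C}(\ell_j-a)=a^2-na-\sum_{j\notin I_C}\kappa_j(\rho).
\end{equation}
For $|\rho|\leq a$ this is $a^2-O(a)$, so it is positive.

\begin{lema}\label{lem:level}
The map $\Lambda_z^0$ is a smooth fiber bundle, depending smoothly on $z$. Its fibers are compact connected $n$-manifolds, and all $\ell_i$ are constant on them.
\end{lema}
\begin{proof}
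On $M_C$ near $\rho=-a$, write $I_p=I_C\cup\{j\}$. Then $\rho=-\ell_j$, so $s=\sigma_t(\rho)=(a-\ell_j)/A$, and \eqref{eq:denominator} equals $A(1+s)$. The same computation applies at the other end. Hence, in the chart \eqref{eq:chartE}, the map $\Lambda_z^0$ is given by the single formula $((\ell_i-a)/A)_{i\in I_p}$ on a whole neighborhood of $M_p$ in $M_z(a)$. So $\Lambda_z^0$ is well defined, and near $\Delta_p$ it is the bundle of tori $\{|z_i|=\mathrm{const}\}$ in $X_z$.

It remains to examine $M_C$. Cover $C$ by finitely many small adapted charts, using the fixed coordinates at the ends, and put $y_i=e^{-\ell_i}z_i/|z_i|$ for $i\in I_C$. By Lemma~\ref{lem:ell}\ref{it:poles}, $y_i$ is $z_i$ times a positive smooth function. So $(r,(y_i)_{i\in I_C})$ are smooth coordinates near $C$, with $\ell_i=-\log|y_i|$. In these coordinates $X_z$ is defined by \eqref{eq:denominator} and by $\sum_i\arg y_i=\arg z$, where in the charts at the ends one adds $\arg u$ or $\arg u'$ to the left side. Therefore $b$ and $\rho$ determine all $\ell_i$, and
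\[
(b,r)\colon M_C\to\Delta_C\times\big(C\cap\{|\rho|\leq a\}\big)
\]
is a bundle with fiber $(\mathbb S^1)^{n-1}$. The lemma follows, since $\rho$ is a circle bundle on $C\setminus\{p,p'\}$.
\end{proof}

\subsection{Moving the level sets by Moser's flow}

\begin{lema}\label{lem:beta}
There is a $1$-form $\beta$ on $M_z(a/2)$, depending smoothly on $z$ and vanishing near each $M_p$, such that $\omega-d\beta$ vanishes on the fibers of $\Lambda_z^0$, and $|\beta|_G+|d\beta|_G=O(e^{-a/2})$.
\end{lema}
\begin{proof}
Let $\eta$ be one of the forms $\omega',\eta_i$. It is closed, smooth on $X$, and zero near each $p$. The homotopy formula for the radial contraction of $W_C$ gives a smooth $1$-form $Q\eta$ near $C$ with
\[
\eta-r^*\eta=d(Q\eta).
\]
The contraction fixes $C$ pointwise. So $Q\eta$ vanishes at the points of $C$, and vanishes identically near its ends. In particular, the forms obtained for different curves glue to one form near $\Gamma$. Let $\beta$ be the restriction to $M_z(a/2)$ of
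\[
Q\omega'+\epsilon\sum_iw_i\,Q\eta_i.
\]
It vanishes near $M_p$, because $M_p$ shrinks to $p$ as $z\to0$.

Let $L$ be a fiber of $\Lambda_z^0$, so that $d\ell_i$ and $dw_i$ vanish on $L$. If $L\subseteq M_p$, every term of \eqref{eq:omega} vanishes on $L$. If $L\subseteq M_C$, then \eqref{eq:omega} gives
\[
(\omega-d\beta)|_L=\Big(r^*\omega'+\epsilon\sum_iw_i\,r^*\eta_i\Big)\Big|_L=0,
\]
because $r(L)$ is a circle.

For the estimate, work in one of finitely many adapted charts centered on $C$, at a point where $\ell_i\geq a/2$ for all $i\in I_C$. Smooth forms on $X$ have bounded $G$-norm. So do $d\ell_j$, $d^c\ell_j$ for all $j$, and hence, by Lemma~\ref{lem:ell}\ref{it:poles}, so does $dz_i/z_i$ for $i\in I_C$. Thus $|z_i|$ and $|dz_i|_G$ are $O(e^{-a/2})$ for $i\in I_C$. The smooth forms $Q\eta$ and $d(Q\eta)$ pull back to zero on $C$. So each is a sum of smooth forms multiplied by $z_i$, $\bar z_i$, $dz_i$ or $d\bar z_i$ with $i\in I_C$, and has $G$-norm $O(e^{-a/2})$. Finally, $w_j$ and $dw_j=t\,d\ell_j$ are bounded on $X_z$.
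\end{proof}

\begin{prop}\label{prop:fibration}
There is a smooth family of $\omega$-Lagrangian torus fibrations $\Lambda_z\colon X_z^{\sm}\to E$, equal to $\Lambda_z^0$ over each $\Delta_p$, such that
\[
M_z(2a)\subseteq X_z^{\sm}\subseteq M_z(a/2).
\]
\end{prop}
\begin{proof}
On $M_z(a/2)$ put $\omega_\tau=\omega-(1-\tau)\,d\beta$ for $\tau\in[0,1]$. Since $t=a^{-2}$, Proposition~\ref{prop:Kahler} and Lemma~\ref{lem:beta} give
\[
\omega_\tau(v,Jv)\geq\big(K^{-1}a^{-2}-O(e^{-a/2})\big)|v|_G^2\geq\tfrac12K^{-1}a^{-2}|v|_G^2.
\]
So $\omega_\tau$ is symplectic. The vector field $\xi_\tau$ defined by $\omega_\tau(\xi_\tau,\cdot)=-\beta$ has $G$-norm $O(a^2e^{-a/2})$, hence at most one. As $|d\ell_i|_G\leq1$, each $\ell_i$ changes by at most one along a trajectory. A trajectory which meets $M_z(3a/4)$ therefore stays in a compact subset of the interior of $M_z(a/2)$, and exists for all $\tau\in[0,1]$.

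In particular, the flow $\Phi_\tau$ is defined near $M_z(a)$. It satisfies $\frac{d}{d\tau}\Phi_\tau^*\omega_\tau=\Phi_\tau^*(-d\beta+d\beta)=0$, so $\Phi_1^*\omega=\omega-d\beta$. Put
\[
X_z^{\sm}=\Phi_1(M_z(a)),\qquad\Lambda_z=\Lambda_z^0\circ\Phi_1^{-1}.
\]
By Lemmas~\ref{lem:level} and~\ref{lem:beta}, $\Lambda_z$ is a bundle with compact connected Lagrangian fibers. These are tori by the Arnold--Liouville theorem. The two inclusions follow by running the flow backward and forward. The flow is the identity on $M_p$, where $\beta=0$, and all the data depend smoothly on $z$.
\end{proof}

\section{Collapse onto the essential skeleton}\label{sec:GH}

Let $d_z$ be the distance on $X_z$ defined by $\frac t\epsilon g$. By Proposition~\ref{prop:Kahler},
\begin{equation}\label{eq:rescaled}
\sum_i(dw_i)^2\ \leq\ \frac t\epsilon\,g\ \leq\ \sum_i(dw_i)^2+t^2\sum_i(d^c\ell_i)^2+O(t)\,g_X.
\end{equation}
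In this section, a \emph{sequence} $x_z$ means a choice of points $x_z\in X_z$, where $z$ runs through an arbitrary fixed sequence tending to $0$. Two sequences are \emph{asymptotic} if $d_z(x_z,x_z')\to0$. We use the same letter for a point of $\Delta$ and for its coordinate vector in $\R^{\cS}$.

\subsection{The lower bound for distances}

\begin{lema}\label{lem:mu}
There are $(1+\sqrt t)$-Lipschitz maps $\mu_z\colon(X_z,d_z)\to\Delta$ with the following property. Suppose that $\pi(x_z)\to y$ and $w(x_z)\to b$, and let $Y$ be the smallest stratum containing $y$. Then $\mu_z(x_z)$ converges to the point of $\Delta_Y$ with coordinates $b$.
\end{lema}
\begin{proof}
Let $P$ be the nearest point projection of $\R^{\cS}$ onto its standard simplex. It is $1$-Lipschitz, and $P(v)_i=\max(v_i-\lambda,0)$ for a number $\lambda$ depending on $v$. For $x\in X_z$ put $v(x)=(1+\sqrt t)\,w(x)$, and let $I(x)$ be the support of $P(v(x))$. With $N=\#\cS$, we have $1\geq\sum_i(v_i-\lambda)=1+\sqrt t-N\lambda$. So $\lambda\geq\sqrt t/N$, and therefore $\ell_i(x)\geq a/(2N)$ for $i\in I(x)$.

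Let $\cN_Y$ be open $g_X$-neighborhoods of the sets $\pi^{-1}(Y)$, all of the same radius, so small that they are disjoint for different components $Y$ of any one $\bar D_I$. By \eqref{eq:near}, $x$ lies in $\cN_Y$ for exactly one component $Y$ of $\bar D_{I(x)}$. Let $\mu_z(x)$ be the point of $\Delta_Y$ with coordinates $P(v(x))$.

If $x'$ is close to $x$, then $I(x')\supseteq I(x)$ and $x'\in\cN_Y$. So the stratum chosen for $x'$ is contained in $Y$, and $\mu_z(x),\mu_z(x')$ lie in a common face. By \eqref{eq:rescaled},
\[
d_\Delta(\mu_z(x),\mu_z(x'))\leq(1+\sqrt t)\,|w(x)-w(x')|\leq(1+\sqrt t)\,d_z(x,x').
\]
Since $d_z$ is a length metric, the Lipschitz bound holds globally.

For the last assertion, note that $\ell_j(x_z)$ is bounded for $j\notin I_Y$. So eventually $I(x_z)\subseteq I_Y$ and $x_z\in\cN_Y$, which gives $\mu_z(x_z)\in\Delta_Y$. The coordinates of this point tend to $P(b)=b$.
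\end{proof}

\subsection{The upper bound for distances}

\begin{lema}\label{lem:local}
The following hold.
\begin{enumerate}
\item\label{it:chart} Fix an adapted chart $U$. Then $U\cap X_z$ has $\gcd(m_k:k\in T)$ connected components; in particular, it is connected if $U$ is centered in $X^{\snc}$. For $x,x'$ in one component,
\[
d_z(x,x')\leq|w(x)-w(x')|+O(\sqrt t).
\]
\item\label{it:connected} If $Z_z\subseteq X_z$ is connected and $w(Z_z)$ has diameter $O(t)$, then $Z_z$ has $d_z$-diameter $O(\sqrt t)$.
\end{enumerate}
\end{lema}
\begin{proof}
\ref{it:chart} Use the coordinates $\log|z_k|$ and $\theta_k=\arg z_k$ for $k\in T$, together with the remaining $z_k$. Then $U\cap X_z$ is the product of a convex set and a coset of the compact group $\{\sum_km_k\theta_k=0\}\subseteq(\mathbb S^1)^T$. This gives the number of components.

Join $x$ to $x'$ by a path $\gamma$ which is affine in these coordinates and along which the angles change by $O(1)$. Each $|z_k|$ with $k\in T$ is monotone along $\gamma$, so the $g_X$-length of $\gamma$ is $O(1)$. By Lemma~\ref{lem:ell}\ref{it:poles}, $\ell_i$ is a linear function of the $\log|z_k|$ plus a smooth function on $\bar U$. Hence $\int_\gamma|d^c\ell_i|=O(1)$, and $w\circ\gamma$ has length $|w(x)-w(x')|+O(t)$. Now apply \eqref{eq:rescaled}.

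\ref{it:connected} Cover $D$ by finitely many adapted charts. The components in \ref{it:chart} form an open cover of $X_z$ with a bounded number of members. As $Z_z$ is connected, any two of its points are linked by a chain of boundedly many points of $Z_z$ in which neighbors lie in one member. Apply \ref{it:chart} to each step.
\end{proof}

For a stratum $Y$, let $Y^\circ$ be the set of points of $Y\cap X^{\snc}$ lying on no $\bar D_j$ with $j\notin I_Y$. By Theorem~\ref{theo:MMP}\ref{it:strata}, it is connected and dense in $Y$. For $y\in Y^\circ$ and $b\in\Delta_Y$, choose a sequence $x_z(y,b)$ such that
\[
x_z(y,b)\to y,\qquad w(x_z(y,b))\to b.
\]
For example, in an adapted chart at $y$ prescribe $-t\log|z_i|=(1-\sqrt t)\,b_i+\sqrt t/\#I_Y$ for $i\in I_Y$, and set the other coordinates to zero. By Lemma~\ref{lem:mu}, $\mu_z(x_z(y,b))\to b$.

\begin{lema}\label{lem:asymptotic}
If $\mu_z(x_z)$ and $\mu_z(x_z')$ have the same limit, then $x_z$ and $x_z'$ are asymptotic.
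\end{lema}
\begin{proof}
Let the limit $b$ lie in the relative interior of $\Delta_Y$. By Lemma~\ref{lem:local}\ref{it:chart} and connectedness of $Y^\circ$, the sequences $x_z(y,b)$ with $y\in Y^\circ$ are all asymptotic to each other. It is enough to show that every subsequence of $x_z$ has a further subsequence asymptotic to them. So assume that $\pi(x_z)\to y_0$ and that $w(x_z)$ converges. By Lemma~\ref{lem:mu}, $w(x_z)\to b$ and $y_0\in Y$.

If $y_0\in X^{\snc}$, an adapted chart at $y_0$ meets $Y^\circ$, and Lemma~\ref{lem:local}\ref{it:chart} finishes the proof.

Otherwise, we slide $x_z$ into $X^{\snc}$. Let $Y'$ be the smallest stratum through $y_0$, and put $I=I_{Y'}$ and $n'=\dim Y'=n+1-\#I$. For a suitable $m\geq1$, choose local equations $F=(F_i)_{i\in I}$ of the divisors $m\bar D_i$ at $y_0$ such that $\prod_iF_i=f^m$. Near $y_0$ we have $\{F=0\}=Y'$. So there are holomorphic functions $h=(h_1,\dots,h_{n'})$ such that $y_0$ is an isolated zero of $(F,h)$. Then $(F,h)$ restricts to a finite, in particular proper, map from a small neighborhood $V$ of $y_0$ in $\bar X$ to a product of balls $B'\times B''\subseteq\C^I\times\C^{n'}$, see \cite[Chapter 3]{GR}. The analytic set $V\cap Y'\setminus X^{\snc}$ has dimension less than $n'$, so its image under $h$ misses some point $h_0\in B''$.

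Let $Z_z$ be an irreducible component of $V\cap\{F=F(x_z)\}$ containing $x_z$. Its dimension is at least $n'$, so the finite map $h\colon Z_z\to B''$ is surjective. Choose $\tilde x_z\in Z_z$ with $h(\tilde x_z)=h_0$. The function $f^m$ is constant on the connected set $Z_z$, so $Z_z\subseteq X_z$. By Lemma~\ref{lem:ell}\ref{it:poles}, the functions $\ell_i+\frac1m\log|F_i|$ for $i\in I$, and $\ell_j$ for $j\notin I$, are bounded on $V\cap X^\circ$. Hence $w(Z_z)$ has diameter $O(t)$.

By Lemma~\ref{lem:local}\ref{it:connected}, $\tilde x_z$ is asymptotic to $x_z$, so $\mu_z(\tilde x_z)\to b$ as well. By properness, a subsequence of $\tilde x_z$ converges to a point of $V\cap Y'\cap\{h=h_0\}\subseteq X^{\snc}$. This is the case treated above.
\end{proof}

\begin{prop}\label{prop:GH}
With the metrics $d_z$ and $d_\Delta$, the pairs $(X_z,X_z\setminus X_z^{\sm})$ converge to $(\Delta,\Delta^{\geq2})$ in the Gromov--Hausdorff sense.
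\end{prop}
\begin{proof}
We show that the distortion of $\mu_z$ tends to zero, and that $\mu_z(X_z)\to\Delta$ and $\mu_z(X_z\setminus X_z^{\sm})\to\Delta^{\geq2}$ in the Hausdorff sense. Since $\Delta$ is compact, all three claims can be checked on sequences.

Suppose that $\mu_z(x_z)\to b$ and $\mu_z(x_z')\to b'$. Lemma~\ref{lem:mu} gives $\liminf d_z(x_z,x_z')\geq d_\Delta(b,b')$. Take a chain of segments $[b^j,b^{j+1}]\subseteq\Delta_{Y_j}$ from $b$ to $b'$, and points $y_j\in Y_j^\circ$. By Lemma~\ref{lem:local}\ref{it:chart},
\[
d_z\big(x_z(y_j,b^j),\,x_z(y_j,b^{j+1})\big)\leq|b^j-b^{j+1}|+o(1).
\]
By Lemma~\ref{lem:asymptotic}, the two sequences attached to each vertex of the chain are asymptotic; at the endpoints, one of them is $x_z$ or $x_z'$. Summing, and taking the infimum over chains, gives $\limsup d_z(x_z,x_z')\leq d_\Delta(b,b')$. This proves the first claim.

The second claim holds because each $b\in\Delta_Y$ is the limit of $\mu_z(x_z(y,b))$, where $y\in Y^\circ$.

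For the third, we use the inclusions in Proposition~\ref{prop:fibration}. If $b\in\Delta^{\geq2}$, we can take $\dim Y\geq2$. Then $y\notin\Gamma$, so eventually $x_z(y,b)$ lies outside $M_z(a/2)$, hence outside $X_z^{\sm}$. Conversely, suppose that $\mu_z(x_z)\to b\notin\Delta^{\geq2}$. Then at least $n$ of the numbers $w_i(x_z)=\ell_i(x_z)/a^2$ have positive limits, so eventually $x_z\in M_z(2a)\subseteq X_z^{\sm}$.
\end{proof}

\subsection{Summary}\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Propositions~\ref{prop:Kahler} and~\ref{prop:fibration} give (a) and (b) for $|z|<\delta_1$, where $\delta_1<\delta$ depends on $\omega_X$. Proposition~\ref{prop:GH} gives (c): the diameter of $(X_z,d_z)$ tends to that of $\Delta$, which is positive, so normalizing it multiplies the limit metric by a constant.

It remains to pass to the whole disc $\D_\delta$. Multiply $\phi$ by a cutoff function of $|f|$ with values in $[0,1]$, equal to $1$ on $[0,\delta_1/2]$ and supported in $[0,\delta_1)$. On each fiber the new form $\omega$ is $\omega_X$ or a convex combination of two K\"ahler forms, so (a) holds. Since $\omega$ is closed and $f^\circ$ is a proper submersion, parallel transport for the $\omega$-orthogonal connection is a symplectomorphism between fibers. Choose a smooth map $\varrho\colon(0,\delta)\to(0,\delta_1/2)$ equal to the identity near $0$. Redefine $\Lambda_z$ as the transport, along a ray, of the fibration over $\varrho(|z|)\,z/|z|$. This gives (b) on $\D_\delta^*$ and changes nothing near $z=0$.
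\end{proof}

\section{The generic region}\label{sec:generic}

Shrink each $U_p$ so that $\omega'=0$ on it, and so that these charts are disjoint. For a fixed $p$, label $I_p=\{0,\dots,n\}$ and put $\theta_i=\arg z_i$. By \eqref{eq:omega} and the definition of $c_p$, on $X_z\cap U_p$ we have
\begin{equation}\label{eq:flat}
\omega=\epsilon t\sum_{i=0}^nd\log|z_i|\wedge d\theta_i,\qquad\Omega=c_p\,d\log z_1\wedge\dots\wedge d\log z_n.
\end{equation}
Here $w_i=-t\log|z_i|$ and $\sum_{i=0}^ndw_i=\sum_{i=0}^nd\theta_i=0$. It follows that
\begin{equation}\label{eq:volumes}
\frac{\omega^n}{n!}=(n+1)\,\epsilon^n\bigwedge_{i=1}^n(d\theta_i\wedge dw_i),\qquad\vol=|c_p|^2\bigwedge_{i=1}^n(d\theta_i\wedge dw_i).
\end{equation}
By Proposition~\ref{prop:fibration}, for small $z$ the region $X_z^{\gen}$ is the disjoint union of the sets
\[
X_z\cap U_p\cap\{w_i>\sqrt t\text{ for all }i\in I_p\},
\]
and the fibers of $\Lambda_z$ in it are the tori on which all $|z_i|$ are constant. On these sets $|z_i|<e^{-a}$, so Lemma~\ref{lem:residue} gives
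\begin{equation}\label{eq:c}
c_p=\pm c_0+O(e^{-a}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:generic}]
(a) This is the standard computation of \cite[\S3]{BJ}. By \eqref{eq:volumes} and \eqref{eq:c}, the volume of $X_z^{\gen}\cap U_p$ tends to $(2\pi)^n|c_0|^2/n!$. On the rest of $X_z\cap U_p$, the point $w$ lies in $\Delta_p$ and has a coordinate in $[0,\sqrt t]$. So this part has volume $O(\sqrt t)$.

Cover $D\setminus\bigcup_pU_p$ by finitely many adapted charts centered on this set. For each of them $\#(T\cap\cS)\leq n$. Choose $k_0\in T$, in $\cS$ if possible. On $X_z$, the form $\Omega$ is a bounded multiple of
\[
\bigwedge_{k\in T\setminus\{k_0\}}z_k^{\nu_k-1}dz_k\ \wedge\ \bigwedge_{k\notin T}dz_k,
\]
and forgetting $z_{k_0}$ is at most $m_{k_0}$-to-one. For $k\in T$ we have $|z|\leq|z_k|\leq1$. By \eqref{eq:nu}, each $k\in(T\cap\cS)\setminus\{k_0\}$ contributes a factor $O(1/t)$ to the integral of $|\Omega\wedge\bar\Omega|$, and every other coordinate contributes $O(1)$. There are at most $n-1$ factors of the first kind, so the $\vol$-volume in this chart is $O(t)$. These charts and the $U_p$ cover $X_z$ for small $z$.

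(b) By \eqref{eq:volumes} and \eqref{eq:c}, the ratio equals $(n+1)\,\epsilon^n|c_0|^{-2}+O(e^{-a})$.

(c) Choose $\varpi\in\mathbb S^1$ such that $\varpi\,\imath^nc_0=|c_0|$. By \eqref{eq:flat} and \eqref{eq:c}, on a fiber $L\subseteq X_z^{\gen}$ we have
\begin{equation}\label{eq:phase}
\varpi\Omega|_L=\big(\pm|c_0|+O(e^{-a})\big)\,d\theta_1\wedge\dots\wedge d\theta_n.
\end{equation}
This proves the first statement. By \eqref{eq:flat}, the component of $X_z^{\gen}$ containing $L$ is the Riemannian product of an open simplex and the flat torus $L$. Pull back the volume form of $L$ to this component, and extend it by zero to the others. The resulting form is closed, has comass at most one, and restricts to the volume form on $L$. By Stokes' theorem, every real cycle homologous to $L$ in $X_z^{\gen}$ has volume at least that of $L$, as in \cite{HL}.

(d) On an oriented Lagrangian torus $L$, the form $\Omega|_L$ is a nowhere vanishing complex multiple of a volume form. The Maslov class is the element of $H^1(L,\Z)$ defined by the argument of this multiple. For small $z$ and $L\subseteq X_z^{\gen}$, the argument is nearly constant by \eqref{eq:phase}, so the class is zero. By homotopy invariance, it is zero for every torus of our family, because the parameter space $\D_\delta^*\times E$ is connected.
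\end{proof}

\section{The role of the choices}\label{sec:choices}

Besides the model and $\omega_X$, the construction depends on the charts $U_p$, the maps $r$ and $\rho$, the functions $\ell_i$, $\psi$ and $\sigma_t$, and the number $\epsilon$. Theorems~\ref{theo:main} and~\ref{theo:generic} hold for all such choices. Two features of the construction deserve a comment.

\begin{enumerate}[label=\textbf{\arabic*.}]
\item \emph{The poles of $\ell_i$.} They lie along the total transforms $\pi^*\bar D_i$, in analogy with the non-archimedean retraction of \cite[\S2]{NXY}. The potential $\phi^\flat$ of \cite{FP} uses the strict transforms. With that choice, all $w_i$ with $i\in\cS$ tend to zero near a general point of an exceptional component, so $w$ does not approach $\Delta$ there. Thus the identification of the image of $w$ with the essential skeleton in \cite[\S6.4]{FP} appears to require that all components of $D$ be essential. The total transforms, together with Lemma~\ref{lem:asymptotic}, cover the general case.
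\item \emph{The threshold $a=t^{-1/2}$.} It has to be much larger than $\log(1/t)$, so that Moser's argument applies. It has to be much smaller than $1/t$, so that the fibration covers all of $\Delta\setminus\Delta^{\geq2}$ in the limit. The gap between these two scales is what allows the construction to take place at positive radius.
\end{enumerate}

\end{document}
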